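\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Payoff Continuity in Games of Incomplete Information When Types Are Only Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{MS1996} and \cite{KM1998} characterize when two information structures generate close equilibrium payoffs in all bounded games. Both allow utilities to depend on the variables that determine the players' types. We let utilities depend only on a fixed finite set of states, and prove that equilibrium payoffs nevertheless recover the information structure. At any countable structure with finitely many common knowledge components, ex ante approximate equilibrium payoffs converge if and only if types can be labeled so that the priors converge in total variation. At any finite structure, and at a class of infinite ones that contains the Email Game, interim approximate equilibrium payoffs converge if and only if types can be labeled so that the priors converge in the \cite{KM1998} topology. Examples show that the hypotheses cannot be dropped.
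\end{abstract}

\section{Introduction}

When do two information structures lead to nearly the same equilibrium payoffs in every game? The Email Game of \cite{R1989} shows that agreement of many orders of belief is not enough. \cite{MS1996} and \cite{KM1998} give an answer in terms of approximate common knowledge, the former for partitions and the latter for priors on a fixed type space. \cite{K2025} proves that the two answers coincide once types are suitably labeled.

These results compare payoffs in games whose utilities can read the labels. A game can therefore reward a particular type for taking a particular action, and this is how necessity of approximate common knowledge is established. In most applications, however, utilities depend on a small set of fundamentals and a type is just a name for a signal. \cite{BMV2024} observe of the two classical papers that they fix information structures
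\begin{quote}
with the restriction that each profile of types gives rise to a distinct state, and is not associated with higher-order beliefs. This makes the topology hard to interpret.
\end{quote}
The question left open is whether the labeling is dictated by behavior. Suppose that two structures have close Bayesian Nash equilibrium payoffs in all games that \emph{cannot} read types. Must there be a labeling under which they are close in the sense of \cite{KM1998}?

In this paper, we prove that the answer is yes near every finite information structure, and near a class of infinite structures that includes the Email Game. The perturbations are arbitrary countable structures. For ex ante approximate equilibria, we prove the corresponding statement, with total variation in place of the \cite{KM1998} topology, near every countable structure with finitely many common knowledge components. We also show that the answer is no in general.

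The closest earlier results with a fixed state space are of three kinds. First, \cite{G2000} and \cite{LRS2013} use garblings to characterize exact inclusion and equality of equilibrium \emph{outcomes}. We observe only one expected payoff per player, and only approximately. Second, \cite{GPR2022} characterize the distance defined by the values of zero-sum games. For non-redundant structures, they also show that \emph{exact} equilibrium payoffs of non-zero-sum games give an essentially discrete distance. Third, \cite{BMV2024} study game-by-game continuity. Their main theorem concerns belief-invariant Bayes correlated equilibrium and is stated in terms of belief hierarchies, with Bayesian Nash equilibrium discussed in an extension. We keep the solution concept and the uniformity over games of \cite{KM1998}, and we allow arbitrary redundant types. Hierarchies cannot describe the resulting topology: with a single state they all coincide, whereas our result distinguishes between correlating devices.

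\section{Setting}

There are $N\geq2$ players and a finite set of states $\Theta$, possibly a singleton. For probability measures, $\|\cdot\|$ is the total variation distance, the largest difference in the probability of an event. We write $|\cdot|_1$ and $|\cdot|_2$ for the $\ell^1$ and $\ell^2$ norms.

\subsection{Information Structures and Labelings}

An \textbf{information structure} is a prior $P\in\Delta(\Theta\times S)$, where $S=S_1\times\cdots\times S_N$ and each $S_i$ is countable. Types of probability zero are ignored. We write $s$ for a type of some player and $\bs$ for a profile. The belief of $s\in S_i$ is $p_s\in\Delta(\Theta\times S_{-i})$. A second structure $Q$ has types $t\in T_i$ and beliefs $q_t$.

A \textbf{garbling} $\psi$ assigns to each type $s$ a distribution $\psi(s)=\psi(\cdot|s)$ on a countable set of outputs. Players draw their outputs independently. We write $P\psi$ for the law of the state and the outputs, and $p_s\psi$ for the belief of $s$ about the state and the other players' outputs. The composition $\psi\phi$ applies $\psi$ first. Some garblings have a blank output $*$, which later garblings leave blank.

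A \textbf{labeling} is a garbling $\nu$ under which distinct types have disjoint supports. Thus $P\nu$ is obtained from $P$ by renaming types and splitting them with private noise. A structure is \textbf{reduced} if distinct types of a player have distinct beliefs. Every structure is a labeling of the reduced one obtained by merging types with equal beliefs.

Two types of different players are \textbf{neighbors} if they occur together with positive probability. The connected components of this graph are the \textbf{components} of $P$, that is, its minimal common knowledge events. A reduced structure is \textbf{regular} if there is a $c>0$ such that
\begin{enumerate}
\item every positive probability $p_s(\theta,\bs_{-i})$ is at least $c$, and
\item $\|p_s-p_{s'}\|\geq c$ for distinct types $s,s'$ of the same player.
\end{enumerate}
Every finite reduced structure is regular. So is the Email Game with a fixed probability of message loss, which has one component.

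\subsection{The Payoff Topologies}

A \textbf{game} consists of finite action sets $A_i$, of any size, and utilities $u_i:\Theta\times A\to[0,1]$. A strategy profile is an \textbf{ex ante $\epsilon$-equilibrium} if no player can raise her expected payoff by more than $\epsilon$. It is an \textbf{interim $\epsilon$-equilibrium} if every action used by every type is within $\epsilon$ of a best reply.\footnote{One could instead require only that each type's mixed action be within $\epsilon$ of a best reply. Moving the probability of actions that lose more than $\sqrt\epsilon$ to a best reply then gives an interim $2N\sqrt\epsilon$-equilibrium in our sense, with payoffs changed by at most $N\sqrt\epsilon$. The two definitions therefore give the same convergent sequences.} An equilibrium is a $0$-equilibrium.

Say that $P$ \textbf{reproduces $Q$ within $\epsilon$} if, for every game and every equilibrium under $Q$, there is an $\epsilon$-equilibrium under $P$ that gives each player the same expected payoff up to $\epsilon$. Let $d^{EA}(P,Q)$ be the infimum of the $\epsilon$ for which each structure reproduces the other using ex ante $\epsilon$-equilibria. Define $d^{INT}(P,Q)$ in the same way using interim $\epsilon$-equilibria. Then $d^{EA}\leq d^{INT}$. The distance $d^{INT}$ is the payoff criterion of \cite{KM1998}, restricted to utilities that do not depend on types.

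Neither distance changes when $P$ is replaced by a labeling $P\nu$. Indeed, strategies can be copied to labels or averaged over them, and neither operation changes payoffs or incentives.

\subsection{The KM Topology}

Let $d^{KM}(P,Q)$ be the infimum of the $\epsilon$ for which $\|P-Q\|\leq\epsilon$ and there is an event $D=\Theta\times D_1\times\cdots\times D_N$ such that
\begin{enumerate}
\item $P(D)\geq1-\epsilon$ and $Q(D)\geq1-\epsilon$, and
\item every $t\in D_i$ is a type of both structures, satisfies $\|p_t-q_t\|\leq\epsilon$, and assigns probability at least $1-\epsilon$ to $D$ under both.
\end{enumerate}
By the description of common belief through evident events in \cite{MS1989}, this says that the priors are close and that, with high probability, it is common $(1-\epsilon)$-belief that conditional beliefs are close. An event that satisfies these conditions under one prior satisfies them with $2\epsilon$ under the other. Hence $d^{KM}$ is within a factor of two of the distance of \cite{KM1998}.

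\section{Main Result}

Theorem \ref{main} identifies both payoff topologies. Nothing is assumed about the perturbations $Q_n$. In particular, their numbers of types may be infinite or may grow without bound.

\begin{theorem}\label{main}
Let $P$ be a reduced information structure with finitely many components, and let $(Q_n)$ be any sequence of information structures.
\begin{enumerate}
\item $d^{EA}(P,Q_n)\to0$ if and only if there are labelings $\nu_n$ with $\|P\nu_n-Q_n\|\to0$.
\item If $P$ is regular, then $d^{INT}(P,Q_n)\to0$ if and only if there are labelings $\nu_n$ with $d^{KM}(P\nu_n,Q_n)\to0$.
\end{enumerate}
\end{theorem}

A structure that is not reduced is covered through its reduced form, so both parts apply to every finite structure. Part 2 says that approximate common knowledge of close conditional beliefs remains necessary for payoff continuity when no game can refer to a type. Two consequences of part 1 are worth recording.

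\begin{corollary}[Payoffs identify information]
Let $P$ and $Q$ be reduced, and let $P$ have finitely many components. Then $d^{EA}(P,Q)=0$ if and only if $Q$ is obtained from $P$ by renaming types.
\end{corollary}

To see this, take $Q_n=Q$ and a pointwise limit $\nu$ of the $\nu_n$. Then $P\nu=Q$ and $\nu$ is a labeling. It splits no type because $Q$ is reduced.

\begin{corollary}[Correlation always pays]
Let $\Theta$ be a singleton. For every $\eta>0$ there is an $\epsilon>0$ with the following property. If $Q$ is at distance at least $\eta$ from every product distribution, then some game has an equilibrium under $Q$ whose payoff vector is more than $\epsilon$ away from that of every Nash equilibrium.
\end{corollary}

Here $\epsilon$ does not depend on the number of signals. The corollary is the case in which $P$ has one type per player, since the labelings of that structure are the product distributions.

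The second theorem shows that some restriction on the limit is needed. It is proved in Appendix \ref{examples}.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item There are a regular $P$ with infinitely many components and a $Q$ such that $d^{INT}(P,Q)=0$ and $\inf_\nu\|P\nu-Q\|>0$.
\item There are a reduced $P$ with one component and a sequence $(Q_n)$ such that $d^{INT}(P,Q_n)\to0$ and $d^{KM}(P\nu,Q_n\nu')\geq1/24$ for all $n$ and all labelings $\nu,\nu'$.
\end{enumerate}
\end{theorem}

We do not characterize payoff convergence at limits outside the scope of Theorem \ref{main}, and our proof gives no rate.

\section{Proof of Main Result}

Sufficiency is routine (Section \ref{suff}). For necessity, we use games in which players report types and solve decision problems about each other's reports (Section \ref{tests}). Eliciting beliefs inside a game in this way goes back to \cite{G2000}. The difficulty is that a quadratic scoring rule loses its force when beliefs are spread over many types, as those of $Q_n$ may be. We first find one random garbling that does well in all decision problems at once. We then show that its likelihood ratios live on boundedly many scales, which turns small regret into closeness in total variation. This gives part 1 (Section \ref{part1}). Finally, we carry the labeling outward to types of arbitrarily small probability, by an induction in which errors do not accumulate. This gives part 2 (Section \ref{part2}).

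\subsection{Sufficiency}\label{suff}

The first lemma adapts the sufficiency argument of \cite{MS1996} and \cite{KM1998}; see also \cite{Ro2005}.

\begin{lemma}\label{L1}
Let $\psi$ garble the types of $P$ into types of $Q$ or $*$. Suppose that $\|P\psi-Q\|\leq\epsilon$, and that $\|p_s\psi-q_t\|\leq\epsilon$ whenever $t\neq*$ and $\psi(t|s)>0$. Then $P$ reproduces $Q$ within $2\epsilon$ in the interim sense.
\end{lemma}
\begin{proof}See Appendix \ref{A1}.\end{proof}

If $d^{KM}(P,Q)<\epsilon$, the garbling that keeps the types in $D$ and blanks the others satisfies the hypothesis with $2\epsilon$, in both directions. Hence $d^{INT}\leq4d^{KM}$. Also $d^{EA}(P,Q)\leq2\|P-Q\|$, because every strategy profile has payoffs within $\|P-Q\|$ under the two priors (compare \citealp{E1995}). Since labelings do not change $d^{EA}$ or $d^{INT}$, the ``if'' statements follow.

\subsection{Reports and Tests}\label{tests}

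Fix finite sets $F_i\subseteq T_i$. The \textbf{report} of $t\in T_i$ is $t$ if $t\in F_i$, and $*$ otherwise. Let $Y_i=\Theta\times\prod_{j\neq i}(F_j\cup\{*\})$. Let $\bar Q$ be the law of the state and the reports, and let $\bar q_t\in\Delta(Y_i)$ be the belief under $\bar Q$ given the report $t$. (If $*$ has probability zero, $\bar q_*$ is arbitrary.)

A \textbf{test} for player $i$ is a compact set $B\subseteq[0,1]^{Y_i}$ together with, for each $t\in F_i$, a point $b_t\in B$ that maximizes $\langle b,\bar q_t\rangle$. Its \textbf{value} and \textbf{regret} at a belief $z\in\Delta(Y_i)$ are
\[V(z)=\max_{b\in B}\langle b,z\rangle,\qquad R(t,z)=V(z)-\langle b_t,z\rangle,\qquad R(*,z)=0.\]
We identify $B$ with its convex hull. Tests can then be averaged, and the regret of an average is the average of the regrets.

\begin{lemma}\label{L2}
Suppose that $P$ reproduces $Q$ within $\epsilon\leq1/4$ in the ex ante sense. For each player $i$, take a test with regret $R_i$ and a function $g_i:F_i\cup\{*\}\to[0,1]$. There is a garbling $\psi$ from $P$ to reports such that, for all $i$,
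\[|\E_{P\psi}\,g_i-\E_{\bar Q}\,g_i|\leq3\sqrt\epsilon\qquad\text{and}\qquad\E\,R_i(t_i,p_{s_i}\psi)\leq3\sqrt\epsilon,\]
where $s_i\sim P$ and $t_i\sim\psi(s_i)$. If $P$ reproduces $Q$ in the interim sense, we may also require $R_i(t,p_s\psi)\leq3\sqrt\epsilon$ whenever $\psi(t|s)>0$.
\end{lemma}
\begin{proof}See Appendix \ref{A2}.\end{proof}

From now on, $P$ is reduced, its components $k=1,\dots,K$ have probabilities $w=(w_k)$ and conditional priors $P^k$, and $d^{EA}(P,Q_n)\to0$. We call it the \textbf{interim case} if also $d^{INT}(P,Q_n)\to0$. Choose $\epsilon_n\to0$ so that $P$ and $Q_n$ reproduce each other within $(\epsilon_n/6)^2$, in the interim sense in that case. We usually suppress $n$. All the lemmas apply along subsequences as well.

Fix any finite sets $F_{n,i}$ with $Q_n(t_i\in F_{n,i})\to1$. In the interim case, fix also one arbitrary \textbf{side test} for each player and each $n$. A garbling \textbf{passes} the side tests if their regrets satisfy $R(t,p_s\psi)\leq\epsilon_n$ whenever $\psi(t|s)>0$. Side tests play no role until Section \ref{part2}.

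A \textbf{random garbling} is a family $\psi^\omega$, where $\omega$ takes finitely many values and is independent of $(\theta,\bs)$. Let $J$ be the joint law of $(\omega,\theta,\bs,\bt)$, where $\bt$ is the profile of reports drawn from $\psi^\omega$. Write
\[y_i=(\theta,\bt_{-i}),\qquad z_i=p_{s_i}\psi^\omega,\qquad q_i=\bar q_{t_i}.\]
Given $(\omega,s_i)$, the variables $y_i$ and $t_i$ are independent and $y_i$ has law $z_i$. Thus $z_i$ is player $i$'s actual belief, while $q_i$ is the belief of the type she reports.

\begin{lemma}\label{L3}
For any functions $g_2=g_{n,2}$ from player 2's reports to $[0,1]$, there are random garblings with the following properties.
\begin{enumerate}
\item[(a)] Every $\psi^\omega$ satisfies $|\E_{P\psi^\omega}g_2-\E_{\bar Q}\,g_2|\leq\epsilon_n$ and, in the interim case, passes the side tests.
\item[(b)] Uniformly over all tests, $\E_JR(t_i,z_i)\to0$ and $\E_J(V(z_i)-V(q_i))^2\to0$.
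\item[(c)] For $i\neq j$, uniformly over sets of reports $E$ and $E'$,
\[J(t_i\in E,t_j\in E')-\bar Q(t_i\in E,t_j\in E')\to0.\]
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{A3}.\end{proof}

\subsection{Proof of Theorem \ref{main}: part 1}\label{part1}

Call a sequence of functions $C=C_n$, from the types of $Q_n$ to a fixed set $\{1,\dots,m\}$, \textbf{asymptotically public} if $Q_n(C(t_1)=\cdots=C(t_N))\to1$. Set $C(*)=1$. The next lemma says that $Q_n$ has no more public information than $P$. For a map $h$ on components, $h_*w$ denotes the image of $w$.

\begin{lemma}\label{L4}
Let $C$ be asymptotically public, and let the law of $C(t_1)$ converge to $v$. Then $v=h_*w$ for some $h:\{1,\dots,K\}\to\{1,\dots,m\}$. Moreover, for a suitable $g_2$ in Lemma \ref{L3}, there are maps $h^\omega$ such that $J(C(t_1)=h^\omega(k))\to1$ and $J(h^\omega_*w=v)\to1$, where $k$ is the component of $\bs$.
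\end{lemma}
\begin{proof}See Appendix \ref{A4}.\end{proof}

\noindent The key step is that this bound on public information forces reported beliefs to be correct.

\begin{lemma}\label{L5}
The random garblings of Lemma \ref{L3} satisfy $\E_J\|z_i-q_i\|\to0$ for all $i$.
\end{lemma}
\begin{proof}See Appendix \ref{A5}.\end{proof}

\noindent We can then dispense with the randomization.

\begin{lemma}\label{L6}
Along a subsequence, there are garblings $\psi_n$ from $P$ to reports such that $\|P\psi_n-Q_n\|\to0$ and $\E\|p_{s_i}\psi_n-q_{t_i}\|\to0$ for all $i$. (The latter distance is counted as $1$ if $t_i=*$.) In the interim case, they pass the side tests.
\end{lemma}
\begin{proof}See Appendix \ref{A6}.\end{proof}

It remains to show that $\psi_n$ does not merge types. For this we use the fact that $Q_n$ reproduces $P$. Fix $g:S_1\to[0,1]$ supported on one type from each component, and set $g(*)=0$. Choose its values generically, so that
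\begin{equation}\label{generic}
\sum_k(w'_k-w_k)\,\E_{P^k}g\neq0
\end{equation}
for each of the finitely many $w'\neq w$ that are images of $w$ under a partial map from components to components. For $s\in S_i$, define
\[\rho(s,z)=\sum_{y\in\Theta\times S_{-i}}(p_s(y)-z(y))^2,\qquad\rho(*,z)=0.\]
Every sequence of garblings into types of $P$ or $*$ has a subsequence along which the probability of each non-blank output converges for each input. In such a \textbf{pointwise limit}, we assign the missing mass to $*$.

\begin{lemma}\label{L7}
There are garblings $\phi_n$ from $Q_n$ to types of $P$ or $*$ such that $|\E_{Q_n\phi_n}g-\E_Pg|\leq\epsilon_n$ and $\E\,\rho(s_i,q_{t_i}\phi_n)\leq\epsilon_n$ for all $i$, where $t_i\sim Q_n$ and $s_i\sim\phi_n(t_i)$. In the interim case, $\rho(s,q_t\phi_n)\leq\epsilon_n$ whenever $\phi_n(s|t)>0$.
\end{lemma}
\begin{proof}See Appendix \ref{A7}.\end{proof}

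\begin{lemma}\label{L8}
Every pointwise limit of $\psi_n\phi_n$ is an automorphism of $P$, that is, a profile of bijections $S_i\to S_i$ that preserves $P$.
\end{lemma}
\begin{proof}See Appendix \ref{A8}.\end{proof}

Pass to a subsequence along which $\psi_n\phi_n$ converges, and precompose $\psi_n$ with the inverse of the limit. This preserves the conclusions of Lemma \ref{L6}, so we may assume that
\begin{equation}\label{identity}
\psi_n\phi_n\to\text{identity}.
\end{equation}
The sets $\{t:\phi_n(s|t)>1/2\}$ are disjoint for distinct $s$. By \eqref{identity}, $\psi_n(s)$ gives the set belonging to $s$ a probability that tends to one. Let $\nu_n(s)$ be $\psi_n(s)$ conditioned on this set, or a new label if the set has probability zero. Then $\nu_n$ is a labeling, and $\|P\nu_n-P\psi_n\|\to0$ by dominated convergence. Thus every subsequence has a further subsequence along which $\inf_\nu\|P\nu-Q_n\|\to0$. This proves part 1.

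\subsection{Proof of Theorem \ref{main}: part 2}\label{part2}

Let $P$ be regular, and consider the interim case. Each $p_s$ has at most $1/c$ points in its support. By Lemma \ref{L7} and the Cauchy--Schwarz inequality, $\phi_n(s|t)>0$ implies $\|q_t\phi_n-p_s\|\leq\sqrt{\epsilon_n/c}$. Write $\epsilon$ for this last quantity and take $n$ large, so that $\epsilon_n\leq\epsilon<c/2$. The \textbf{fibers}
\[T(s)=\{t:\phi_n(s|t)>0\}\]
are then disjoint. Let $f$ send $T(s)$ to $s$, and send all other types to $*$. Replacing $\phi_n$ by $f$ can only raise the probabilities of outcomes with no blank. Hence
\begin{equation}\label{fiber}
\|q_tf-p_s\|\leq\epsilon\qquad\text{for all }t\in T(s).
\end{equation}
By Lemmas \ref{L6} and \ref{L8}, $Q_n\phi_n\to P$, so the fiber of any fixed type has positive probability for large $n$.

Choose a root in each component of $P$. Let $S^r$ be the finite set of types within $r$ steps of a root in the neighbor graph. Give each type in $S^{r+1}\setminus S^r$ a neighbor in $S^r$ as its parent. We define finitely supported distributions $\nu(s)=\nu_n(s)$ on $T(s)$ recursively.
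\begin{enumerate}
\item If $s$ is a root, $\nu(s)$ is within $\epsilon$ of $Q_n$ conditioned on $T(s)$.
\item Given $\nu(s)$, choose a \textbf{center} $t(s)\in\supp\nu(s)$. It minimizes the radius of a closed ball around $q_{t(s)}$ that contains $q_t$ with probability more than $1/2$ when $t\sim\nu(s)$.
\item If $s'\in S_j$ is a child of $s$, then $\nu(s')$ is within $\epsilon$ of the law of $t_j$ under $q_{t(s)}$, conditioned on $T(s')$. This event has probability at least $c-\epsilon$ by \eqref{fiber}.
\end{enumerate}
The fibers are disjoint, so $\nu_n$ is a labeling. The last lemma controls its error uniformly over all types, however unlikely.

\begin{lemma}\label{L9}
$\|P\nu_n-Q_n\|\to0$ and $\displaystyle\sup_s\E_{t\sim\nu_n(s)}\|q_t-p_s\nu_n\|\to0$.
\end{lemma}
\begin{proof}See Appendix \ref{A9}.\end{proof}

Let $a_n\to0$ be a positive bound on both quantities. Let $D_i$ consist of the types $t\in\supp\nu_n(s)$, for $s\in S_i$, such that $\|q_t-p_s\nu_n\|\leq\sqrt{a_n}$. Under $P\nu_n$, the belief of such a type is $p_s\nu_n$. By Markov's inequality, every $\nu_n(s)$ with $s\in S_i$ gives $D_i$ probability at least $1-\sqrt{a_n}$. So under $P\nu_n$, the event $D$ has probability at least $1-N\sqrt{a_n}$, both ex ante and conditional on any type in $D_i$. Under $Q_n$, these probabilities are smaller by at most $\sqrt{a_n}$. Hence $d^{KM}(P\nu_n,Q_n)\leq(N+1)\sqrt{a_n}\to0$, which proves part 2.

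\appendix

\section{Proofs of Lemmas}

\subsection{Lemma \ref{L1}}\label{A1}

Let $\sigma$ be an equilibrium under $Q$. Under $P$, let each type draw an output and play $\sigma(t)$ after an output $t\neq*$. After the output $*$, type $s$ plays $\tau(s)$, where $\tau$ is chosen so that every $\tau(s)$ is a best reply to the resulting profile. Such a $\tau$ exists by the fixed point theorem of \cite{Gl1952}: the set of $\tau$ is a countable product of simplices, and interim payoffs are continuous on it.

A type that draws $t\neq*$ has a belief about the state and the others' actions within $\epsilon$ of the belief of $t$ under $\sigma$. It therefore loses at most $2\epsilon$. The law of the state and the actions is within $\epsilon$ of its law under $\sigma$, so payoffs differ by at most $\epsilon$.

\subsection{Lemma \ref{L2}}\label{A2}

Let $\eta=\sqrt\epsilon$. Choose a finite subset $B_i'$ of player $i$'s test that contains every $b_t$ and is $\eta$-dense in the sup norm. Her action set is the disjoint union of $F_i$ and $B_i'$. The action $t\in F_i$ means ``report $t$ and decide $b_t$.'' The action $b\in B_i'$ means ``report $*$ and decide $b$.'' If she decides $b$, her utility is
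\[\eta\,b(\theta,\bt_{-i})+(1-\eta)\,g_{i+1}(t_{i+1}),\]
where $\bt$ is the profile of reports and indices are taken modulo $N$.

Her action does not affect the second term. So there is an equilibrium under $Q$ in which each $t\in F_i$ plays $t$ and each other type plays an optimal element of $B_i'$. Take an $\epsilon$-equilibrium under $P$ with payoffs within $\epsilon$, and let $\psi$ be its reporting rule. Comparing payoffs gives
\[(1-\eta)\,|\E_{P\psi}g_{i+1}-\E_{\bar Q}g_{i+1}|\leq\epsilon+\eta,\]
so the difference is at most $3\eta$. Deviations to $B_i'$ bound the regret by $\epsilon/\eta+\eta=2\eta$. This bound holds in expectation in the ex ante case, and for every report used in the interim case.

\subsection{Lemma \ref{L3}}\label{A3}

Let $\Psi$ be the set of garblings that satisfy (a). Let $\mathcal X$ be the set of lists $x$ consisting of a $[0,1]$-valued function $g_1$ and one test for each player. Representing the sets $B$ by their support functions makes $\mathcal X$ a compact convex subset of a Banach space. The loss
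\[\Lambda(x,\psi)=\big(\E_{\bar Q}g_1-\E_{P\psi}g_1\big)+\sum_i\E\,R_i(t_i,p_{s_i}\psi)\]
is affine and continuous in $x$. Apply Lemma \ref{L2} to the tests in $x$, averaged with the side tests in the interim case. This gives, for each $x$, some $\psi\in\Psi$ with $\Lambda(x,\psi)\leq(N+1)\epsilon_n$.

The minimax theorem of \cite{F1953} states that, for a function that is affine and continuous on a compact convex set,
\[\inf_\lambda\max_x\E_{\psi\sim\lambda}\Lambda(x,\psi)=\max_x\inf_{\psi\in\Psi}\Lambda(x,\psi),\]
where $\lambda$ ranges over finitely supported distributions on $\Psi$. So some random garbling has expected loss at most $(N+2)\epsilon_n$ for all $x$. Each of the $N+1$ terms can be made zero separately, by taking $g_1=0$ or a singleton test. Hence each term satisfies this bound. This proves (a) and the first half of (b). It also shows that the laws of $t_1$ under $J$ and $\bar Q$ are within $(N+2)\epsilon_n$.

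Given a test with value $V$, consider the test
\[\{(1+2ab-a^2)/2:\ a\in[0,1],\ b\in B\}.\]
Its value is $(1+V^2)/2$, and the choice $a=V(\bar q_t)$, $b=b_t$ is optimal for $t$. Because $\langle b_t,z\rangle\leq V(z)$, the regret of this choice at $z$ is at least $(V(z)-V(\bar q_t))^2/2$. Therefore, uniformly over tests,
\begin{equation}\label{square}
\E_J\big[1\{t_i\neq*\}\,(V(z_i)-V(q_i))^2\big]\to0.
\end{equation}

Take $i=1$, so that $J(t_1=*)\to0$. Apply \eqref{square} to the singleton test $b=1\{t_j\in E'\}$. Then
\[J(t_1\in E,t_j\in E')=\E_J[1_E(t_1)\langle b,z_1\rangle]=\E_J[1_E(t_1)\langle b,q_1\rangle]+o(1)=\bar Q(t_1\in E,t_j\in E')+o(1).\]
In particular, the law of every $t_j$ under $J$ is within $o(1)$ of its law under $\bar Q$, and $J(t_j=*)\to0$. The same calculation now applies to every $i$, which gives (c). The indicator in \eqref{square} can also be dropped, which completes (b).

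\subsection{Lemma \ref{L4}}\label{A4}

We first claim that for every $\eta>0$ there is a $\zeta>0$ with the following property. If a garbling of $P$ into $\{1,\dots,m\}$ gives all players the same output with probability at least $1-\zeta$, then for some map $h$ this output is $h(k)$ with probability at least $1-\eta$. Otherwise, compactness and dominated convergence give a garbling whose outputs agree almost surely but are not a function of the component. This is impossible. Neighbors draw independently, so they must have the same deterministic output.

Choose $\gamma\in[0,1]^m$ so that $\langle h_*w-v,\gamma\rangle\neq0$ whenever $h_*w\neq v$. There are only finitely many maps $h$, so this is possible. Let $g_2(t)=\gamma_{C(t)}$. By Lemma \ref{L3}(c), the values $C(t_i)$ agree with $J$-probability tending to one. The claim and Markov's inequality give maps $h^\omega$ with $J(C(t_i)=h^\omega(k)\text{ for all }i)\to1$. Outside a set of $\omega$ of vanishing probability, we then have
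\[\E_{P\psi^\omega}g_2=\langle h^\omega_*w,\gamma\rangle+o(1).\]
By Lemma \ref{L3}(a), the left side is $\langle v,\gamma\rangle+o(1)$. The choice of $\gamma$ forces $h^\omega_*w=v$ for these $\omega$ when $n$ is large.

\subsection{Lemma \ref{L5}}\label{A5}

Let $\mu_i$ be the law of $y_i$ under $J$, and define the log likelihood ratios
\[H_i=\log\frac{z_i(y_i)}{\mu_i(y_i)},\qquad M_i=\log\frac{q_i(y_i)}{\mu_i(y_i)},\qquad L_i=\log\frac{\psi^\omega(t_i|s_i)}{J(t_i)}.\]
We allow $M_i=-\infty$. Since $\E\|z_i-q_i\|=\E(1-e^{M_i-H_i})^+$, it suffices to show that $(H_i-M_i)^+\to0$ in probability. We write $O_p(1)$ and $o_p(1)$ for terms that are bounded, or vanish, in $J$-probability.

\medskip\noindent\emph{Step 1: comparison of the ratios.} Summing first over $(\omega,s_i)$ gives
\[\E\,e^{M_i-L_i}\leq\sum_{t_i}J(t_i)\sum_y\bar q_{t_i}(y)=1.\]
Let $H_i'=\log\big(J(y_i|\omega,\theta,\bs)/\mu_i(y_i)\big)$. For $j\neq i$, the marginal of $\mu_i$ on $t_j$ is $J(t_j)$. Hence
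\[\E\,e^{L_j-H_i'}\leq\sum_{\omega,\theta,\bs}J(\omega,\theta,\bs)\sum_{t_j}\psi^\omega(t_j|s_j)=1.\]
Also $H_i\geq H_i'+\log p_{s_i}(\theta,\bs_{-i})$, and the law of the last term does not depend on $n$. By Markov's inequality,
\begin{equation}\label{ratios}
M_i\leq L_i+O_p(1),\qquad L_j\leq H_i+O_p(1)\quad(j\neq i).
\end{equation}

\noindent\emph{Step 2: threshold tests.} For $x\in\mathbb R$, consider the test whose elements are $(1+1_E-e^x\mu_i(E))/2$, for the sets $E\subseteq Y_i$ with $e^x\mu_i(E)\leq1$. At a belief $z$, the set $\{z>e^x\mu_i\}$ is feasible and optimal. The value is $(1+U_x(z))/2$, where
\[U_x(z)=\sum_y(z(y)-e^x\mu_i(y))^+.\]
Assign to $t$ the set $\{\bar q_t>e^x\mu_i\}$. Twice its regret at $z$ is at least the sum of $(z-e^x\mu_i)^+$ over the complement of that set. So Lemma \ref{L3}(b), together with $J(t_i=*)\to0$, gives $\E[1\{M_i\leq x\}(1-e^{x-H_i})^+]\to0$ uniformly in $x$. Hence, for every $\eta>0$,
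\begin{equation}\label{threshold}
\sup_xJ(M_i\leq x,\ H_i\geq x+\eta)\to0.
\end{equation}
Lemma \ref{L3}(b) also gives $\sup_x\E|U_x(z_i)-U_x(q_i)|\to0$.

\medskip\noindent\emph{Step 3: a gap between scales is a public event.} Let $\Sigma$ be the finite set of subset sums of $w$. Suppose that, along a subsequence, $I_n$ are intervals with $|I_n|\to\infty$ and $J(H_i\in I_n)\to0$. We claim that every limit point of $J(H_i<\inf I_n)$ belongs to $\Sigma$.

Let $G(a)$ be the fraction of $I_n$ that lies below $a$. This function is nondecreasing and $1/|I_n|$-Lipschitz. Averaging \eqref{threshold} over $x\in I_n$ gives $G(H_j)\leq G(M_j)+o_p(1)$ for every $j$. With \eqref{ratios}, for all $l\neq j$,
\[G(L_l)\leq G(H_j)+o_p(1)\leq G(M_j)+o_p(1)\leq G(L_j)+o_p(1).\]
Exchanging $l$ and $j$ shows that all the variables $G(L_j)$ and $G(H_j)$ agree up to $o_p(1)$. Given $(\omega,s_j)$, the variables $H_j$ and $L_j$ are independent. So the expected conditional variance of $G(H_j)$ is at most $\E(G(H_j)-G(L_j))^2\to0$, and
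\[G(H_j)=\E[G(H_j)|\omega,s_j]+o_p(1).\]
Next, $U_x(z_j)=\E[(1-e^{x-H_j})^+|\omega,s_j]$. Its average over $x\in I_n$ is within $1/|I_n|$ of $\E[G(H_j)|\omega,s_j]$. Let $W_j$ be the average of $U_x(q_j)$ over $x\in I_n$. This is a function of the report $t_j$ alone, and Step 2 gives
\[W_j=G(H_j)+o_p(1)=G(H_i)+o_p(1).\]
With probability tending to one, $G(H_i)\in\{0,1\}$, so all the indicators $1\{W_j<1/2\}$ equal $1\{H_i<\inf I_n\}$. By Lemma \ref{L3}(c), these indicators are asymptotically public under $Q_n$, with the same limiting probabilities. The claim follows from Lemma \ref{L4}.

\medskip\noindent\emph{Step 4: boundedly many scales.} This step is a concentration-compactness argument in the manner of \cite{L1984}. Fix $\eta>0$. Let $a<a'$ be consecutive points of $\Sigma$ with $a'-a>2\eta$. Let $x_n\leq x_n'$ be the quantiles of $H_i$ at the levels $a+\eta$ and $a'-\eta$. If $x_n'-x_n\to\infty$ along a subsequence, the pigeonhole principle gives intervals $I_n\subseteq(x_n,x_n')$ as in Step 3. They satisfy $J(H_i<\inf I_n)\in[a+\eta,a'-\eta]$, which contradicts Step 3. So $x_n'-x_n$ is bounded.

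It follows that, outside an event of probability at most $2\eta|\Sigma|$, the variable $H_i$ lies in at most $|\Sigma|$ intervals whose lengths are bounded in $n$. If it does so and $H_i-M_i\geq2\eta$, then one of boundedly many multiples $x$ of $\eta$ satisfies $M_i\leq x\leq H_i-\eta$. By \eqref{threshold},
\[\limsup_nJ(H_i-M_i\geq2\eta)\leq2\eta|\Sigma|.\]
Since $\eta$ was arbitrary, the lemma follows.

\subsection{Lemma \ref{L6}}\label{A6}

Consider all subsequences, and all asymptotically public $C$ along them whose values all have positive limiting probability. By Lemma \ref{L4}, such a $C$ has at most $K$ values. Choose one with the largest number of values, pass to its subsequence, and let $v$ be its limiting law. Take the random garblings given by Lemma \ref{L4}.

Let $\hat Q$ be the law of $(\theta,\bt)$ under $J$. By Lemma \ref{L3}(c) and Lemma \ref{L5}, $\|\hat Q-\bar Q\|\to0$. Put $\xi=(\omega,k)$, and let $\pi_i(t_i)$ be the law of $\xi$ given $t_i$. By Lemma \ref{L5}, the law of $(\omega,s_i,t_i,y_i)$ changes by $o(1)$ if $y_i$ is drawn from $q_i$ instead of $z_i$. After this change, $\xi$ and $y_i$ are independent given $t_i$. Therefore, for all $i$,
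\begin{equation}\label{posterior}
\E\,\|J(\xi\in\cdot\,|\theta,\bt)-\pi_i(t_i)\|\to0.
\end{equation}
In particular, $\E\|\pi_1(t_1)-\pi_i(t_i)\|\to0$.

We now use correlated sampling \citep{KT2002} to turn these posteriors into a public bit. Draw independent triples $(\xi_r,u_r,\beta_r)$, $r\geq1$, each uniform on the product of the range of $\xi$, the interval $[0,1]$, and $\{0,1\}$. For a distribution $\pi$, let $\beta(\pi)=\beta_r$, where $r$ is the first index with $u_r<\pi(\xi_r)$. If $\|\pi-\pi'\|=d$, the two indices differ with probability $2d/(1+d)$. Hence
\[d/2\leq\Pr(\beta(\pi)\neq\beta(\pi'))\leq d.\]
Let $t_1$ and $t_1'$ be independent reports of player 1. Suppose that
\[\E\big[\|\pi_1(t_1)-\pi_1(t_1')\|\,1\{C(t_1)=C(t_1')\}\big]\]
stays bounded away from zero along a subsequence. By Markov's inequality, we can fix realizations of $\beta$ with two properties. The bits $\beta(\pi_i(t_i))$ agree across players with probability tending to one. Also, with probability bounded away from zero, $t_1$ and $t_1'$ have the same value of $C$ but different bits.

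By Lemma \ref{L3}(c), the pair consisting of $C$ and the bit is asymptotically public. Along a further subsequence, it has more values of positive limiting probability than $C$. Merging its other values into one of these contradicts the choice of $C$.

So the expectation above tends to zero. Each value of $C$ has positive limiting probability, so $\pi_1(t_1)$ is within $o_p(1)$ of the law of $\xi$ given $C(t_1)$. By \eqref{posterior}, $\xi$ and $(\theta,\bt)$ are then independent given $C(t_1)$, up to $o(1)$ in total variation. Since $C(t_1)=h^\omega(k)$ with probability tending to one,
\[\E\,\big\|P^k\psi^\omega-\hat Q\big(\cdot\,|\,C(t_1)=h^\omega(k)\big)\big\|\to0.\]
Average over $k$ and use $J(h^\omega_*w=v)\to1$. This gives $\E\|P\psi^\omega-\hat Q\|\to0$.

Finally, $\|\bar Q-Q_n\|\to0$ and $\E\|\bar q_{t_i}-q_{t_i}\|\to0$, because blank reports have vanishing probability. By Lemma \ref{L5} and Markov's inequality, some value of $\omega$ satisfies both required limits. By Lemma \ref{L3}(a), it passes the side tests in the interim case.

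\subsection{Lemma \ref{L7}}\label{A7}

Fix $n$, and apply Lemma \ref{L2} with the roles of the two structures exchanged. Use finite sets $F_i\subseteq S_i$ that contain the support of $g$, and take $g_1=g$. As the test, use the quadratic scoring rule of \cite{B1950}, whose elements are
\[y\mapsto1-\tfrac12|x-\delta_y|_2^2,\qquad x\in\Delta(Y_i),\]
where $\delta_y$ is the point mass at $y$. The regret of a report $s\neq*$ at $z$ is $\frac12|\bar p_s-z|_2^2$, and Lemma \ref{L2} bounds it by $\epsilon_n/2$.

Let $F_i$ increase to $S_i$, and let $\phi_n$ be a pointwise limit of the resulting garblings. The bound on $g$ passes to the limit because $g$ has finite support. For each $t$ and each $y\in\Theta\times S_{-i}$, the probability that $t$ assigns to $y$ converges by dominated convergence. Fatou's lemma gives the bound on $\E\rho$. If $\phi_n(s|t)>0$, then $t$ uses the report $s$ in all late terms of the sequence, so Fatou's lemma also gives the interim bound.

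\subsection{Lemma \ref{L8}}\label{A8}

Let $\chi$ be a pointwise limit. Draw $\tilde s\sim P$, $t\sim\psi_n(\tilde s)$, and $s\sim\phi_n(t)$. By Lemmas \ref{L6} and \ref{L7}, $\E\rho(s,p_{\tilde s}\psi_n\phi_n)\to0$. By Fatou's lemma,
\begin{equation}\label{faithful}
p_{\tilde s}\chi=p_s\qquad\text{whenever }s\neq*\text{ and }\chi(s|\tilde s)>0.
\end{equation}
Since $P$ is reduced, each type has at most one non-blank output. If it has one, then by \eqref{faithful} none of its neighbors ever outputs $*$. So on each component $k$, either $\chi$ is always blank, or it is a deterministic map into a single component $h(k)$.

In the second case, \eqref{faithful} shows that $P^k\chi$ has the same conditional beliefs as $P$. For every $i$, its density with respect to $P$ is then a function of $s_i$ alone. The density is therefore constant on components, and $P^k\chi=P^{h(k)}$.

We also have $\E_{P\chi}g=\lim\E_{Q_n\phi_n}g=\E_Pg$. By \eqref{generic}, $h_*w=w$, and so $P\chi=P$. Finally, a measure-preserving self-map of a countable probability space without null points is a bijection. Indeed, it permutes the finitely many points of largest mass, then those of the next largest mass, and so on.

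\subsection{Lemma \ref{L9}}\label{A9}

Choose $r=r_n\geq n$ so that the supremum in the lemma, taken over $S^r$, is at least half of the supremum over all types. It suffices to prove both limits along a further subsequence of any given subsequence. Constants in $O(\cdot)$ depend only on $c$ and $N$, and $n$ is large throughout.

\medskip\noindent\emph{Step 1: the side tests.} Using \eqref{fiber}, choose a finite set $F^0\subseteq\bigcup_{s\in S^{r+1}}T(s)$ with two properties. It contains $\supp\nu(s)$ for all $s\in S^{r+1}$. For each $s\in S^r$, the belief $q_{t(s)}$ gives probability at least $1-2\epsilon$ to all other players' types lying in $F^0$. Then choose finite report sets that contain $F^0$, have probability at least $1-\epsilon$, and satisfy $\|\bar q_t-q_t\|\leq\epsilon$ for $t\in F^0$.

Let $Z_i$ be a finite set that contains $f(Y_i)$ and the supports of the $p_s$ for $s\in S^{r+1}\cap S_i$. Put $\kappa=c^3/20$. Player $i$'s side test has two kinds of decisions.
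\begin{enumerate}
\item She may announce any $x\in\Delta(Z_i)$, and receive $-|x-\delta_{f(y)}|_2^2$.
\item She may announce a type $s\in S^{r+1}\cap S_i$ and, for each $u\in\supp\nu(s)$, a bet $e_u\in\{-1,0,1\}^{Y_i}$. She then receives
\[-|p_s-\delta_{f(y)}|_2^2+\kappa\Big(3+\sum_u\nu(u|s)\big(e_u(y)-\langle e_u,\bar q_u\rangle\big)\Big).\]
\end{enumerate}
The second term in this display lies in $[\kappa,5\kappa]$. All payoffs lie in $[-2,1]$, and we rescale them to $[0,1]$.

Regularity and the Cauchy--Schwarz inequality give $|p_s-p_{s'}|_2^2\geq2c^3$ for distinct $s,s'\in S_i$. By \eqref{fiber}, it is therefore optimal for $t\in F^0\cap T(s)$ to announce $s$ and to bet $e_u=\sgn(\bar q_t-\bar q_u)$. Assign it this decision, and assign any optimal decision to the other reports.

Along a subsequence, take $\psi=\psi_n$ from Lemma \ref{L6} that passes these side tests and satisfies \eqref{identity}.

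\medskip\noindent\emph{Step 2: each type uses one fiber.} Suppose that $\tilde s$ uses a report $t\in F^0\cap T(s)$ with positive probability, and write $z=p_{\tilde s}\psi$. The deviation to the announcement $x=zf$ shows that
\[|p_s-zf|_2^2\leq5\kappa+O(\epsilon)<c^3/2.\]
At most one $s$ satisfies this inequality. So all the reports in $F^0$ that $\tilde s$ uses lie in a single fiber.

\medskip\noindent\emph{Step 3: error correction.} Let $s\in S^{r+1}$. Suppose that $E=\supp\nu(s)\cap\supp\psi(\tilde s)$ satisfies $\nu(E|s)\geq2/3$, and write $z=p_{\tilde s}\psi$. We claim that
\begin{equation}\label{correct}
\E_{t\sim\nu(s)}\big[\|z-q_t\|\ \big|\ t\in E\big]=O(\sqrt\epsilon)\qquad\text{and}\qquad\|z-q_{t(s)}\|=O(\sqrt\epsilon).
\end{equation}
For $t\in E$, the deviation that changes only the bets gives
\[\sum_u\nu(u|s)\Big(|z-\bar q_u|_1-\langle\sgn(\bar q_t-\bar q_u),z-\bar q_u\rangle\Big)=O(\epsilon).\]
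Every summand is nonnegative, so we may restrict $u$ to $E$. Let $t$ and $u$ be independent draws from $\nu(s)$ conditioned on $E$. The sign vector is antisymmetric in $(t,u)$, so averaging gives
\begin{equation}\label{antisym}
\E|z-\bar q_t|_1-\tfrac12\E|\bar q_t-\bar q_u|_1=O(\epsilon).
\end{equation}
Put $\alpha_t=(z-\bar q_t)^+$. In each coordinate,
\[|\bar q_t-\bar q_u|\leq|z-\bar q_t|+|z-\bar q_u|-2\min(\alpha_t,\alpha_u),\]
and $\min(\alpha_t,\alpha_u)\geq\alpha_t\alpha_u/z$ wherever $z>0$. So the left side of \eqref{antisym} is at least
\[\sum_{y:z(y)>0}\frac{(\E\alpha_t(y))^2}{z(y)}\geq\Big(\sum_y\E\alpha_t(y)\Big)^2=\big(\E\|z-\bar q_t\|\big)^2.\]
This proves the first part of \eqref{correct}.

By Markov's inequality, types of $\nu(s)$-probability at least $0.6$ have beliefs within some distance $a=O(\sqrt\epsilon)$ of $z$. The minimal radius in the definition of $t(s)$ is thus at most $2a$. Two sets of probability more than $1/2$ intersect, so $\|z-q_{t(s)}\|\leq3a$. This proves \eqref{correct}.

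\medskip\noindent\emph{Step 4: induction.} By \eqref{identity}, $\psi_n(T(s)|s)\to1$ for every fixed $s$. Together with $\|P\psi_n-Q_n\|\to0$, this gives $\|\psi_n(s)-\nu_n(s)\|\to0$ at each root. Choose $\delta=\delta_n\to0$ that bounds these $K$ distances and is at least $\epsilon^{1/4}$. We show that for each $\ell\leq r+1$ there is a bijection $\chi$ of $S^\ell$, preserving players, such that
\begin{equation}\label{induct}
\|\psi(\tilde s)-\nu(\chi(\tilde s))\|\leq\delta\qquad\text{for all }\tilde s\in S^\ell.
\end{equation}
For $\ell=0$, take the identity. Suppose that \eqref{induct} holds for some $\ell\leq r$. Let $\tilde s\in S^\ell$ and $s=\chi(\tilde s)$. Step 3 applies, so $\|p_{\tilde s}\psi-q_{t(s)}\|=O(\sqrt\epsilon)$.

Every neighbor $\tilde s'$ of $\tilde s$ has probability at least $c$ under $p_{\tilde s}$. So it reports in $F^0$ with probability $1-O(\sqrt\epsilon)$. By Step 2, these reports lie in one fiber $T(s')$, which depends only on $\tilde s'$. Set $\chi(\tilde s')=s'$. This agrees with the previous definition if $\tilde s'\in S^\ell$.

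By \eqref{fiber}, the type $s'$ is a neighbor of $s$. Conversely, every neighbor of $s$ arises in this way, since its fiber has probability at least $c-\epsilon$ under $q_{t(s)}$. Thus $\chi$ maps the finite set $S^{\ell+1}$ onto itself, and it is a bijection.

Now let $s'\in S^{\ell+1}\setminus S^\ell$ have parent $s=\chi(\tilde s)$, and let $\tilde s'=\chi^{-1}(s')$. Then $\tilde s'$ is a neighbor of $\tilde s$. Every other neighbor of $\tilde s$ reports in $T(s')$ with probability $O(\sqrt\epsilon)$. Consider the report of the player who owns $s'$, conditioned on lying in $T(s')$. Under $p_{\tilde s}\psi$, its law is within $O(\sqrt\epsilon)$ of $\psi(\tilde s')$. Under $q_{t(s)}$, its law is within $\epsilon$ of $\nu(s')$. Therefore
\[\|\psi(\tilde s')-\nu(s')\|=O(\sqrt\epsilon)\leq\delta.\]
The implied constant does not depend on $\ell$, so the induction closes.

\medskip\noindent\emph{Step 5: conclusion.} Let $s=\chi(\tilde s)\in S^r$. By \eqref{induct}, $\|p_{\tilde s}\psi-p_{\tilde s}\chi\nu\|\leq N\delta$. Applying $f$, and using \eqref{correct} and \eqref{fiber}, gives $\|p_{\tilde s}\chi-p_s\|=O(\delta)$. Hence $\|p_{\tilde s}\psi-p_s\nu\|=O(\delta)$. In Step 3 we have $\nu(E|s)\geq1-\delta$, so \eqref{correct} yields
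\[\E_{t\sim\nu(s)}\|q_t-p_s\nu\|=O(\delta),\]
uniformly over $s\in S^r$. This is the second limit in the lemma.

For each fixed $\tilde s$, the limit $\psi_n(T(\tilde s)|\tilde s)\to1$ and \eqref{induct} force $\chi(\tilde s)=\tilde s$ for large $n$. So $\|\psi_n(\tilde s)-\nu_n(\tilde s)\|\to0$. By dominated convergence, $\|P\nu_n-P\psi_n\|\to0$, which gives the first limit.

\section{Proof of Theorem \ref{sharp}}\label{examples}

\subsection{Part 1}

Let $\Theta$ be a singleton. Let all players observe a public signal $k\geq1$ that has probability $w_k=a(1-a)^{k-1}$, where $0<a\leq1/(N+1)$. This structure is regular. Fix a game, and let $X\subseteq\mathbb R^N$ be its compact set of Nash equilibrium payoffs. The equilibrium payoffs with the signal are the points $\sum_kw_kx_k$ with $x_k\in X$.

These points make up the whole convex hull of $X$. Indeed, by Carath\'eodory's theorem, any $x$ in the hull is a mixture of $N+1$ points of $X$, one of which has weight at least $a$. So $x=ax_1+(1-a)x'$ with $x_1\in X$ and $x'$ in the hull, and we can iterate.

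Take $a=1/(N+2)$ for $P$ and $a=1/(N+1)$ for $Q$. Then $d^{INT}(P,Q)=0$. However, $Q$ has a type of probability $1/(N+1)$, while no type of any $P\nu$ has probability above $1/(N+2)$.

\subsection{Part 2}

Let $N=2$ and $\Theta=\{1,2,3,4\}$. For $k\geq1$, let $Z_k$ consist of blocks $j=1,\dots,4^k$. Block $j$ has $4^j$ points, each of mass $\mu_k(z)=4^{-k-j}$, so $\mu_k$ is a probability measure. Obtain $(Z_k',\mu_k')$ by splitting every point into two equal halves.

Player 1 has types $a_k$ and $x_z$, and player 2 has types $b_k$ and $y_z$, for $k\geq1$ and $z\in Z_k$. The prior $P$ is proportional to the weights
\[
\begin{array}{ll}
(1,a_k,b_k):\ 2^{-k},\qquad&(2,a_{k+1},b_k):\ 2^{-k},\\[2pt]
(3,a_k,y_z):\ 2^{-k}\mu_k(z),\qquad&(4,x_z,y_z):\ 2^{-k}\mu_k(z).
\end{array}
\]
It is reduced and has one component. Define $Q_n$ in the same way, but with $(Z_k',\mu_k')$ for $k>n$.

Merging halves garbles $Q_n$ into $P$ and satisfies Lemma \ref{L1} with $\epsilon=0$. In the other direction, for $k>n$, map block $j+1$ of $Z_k$ two-to-one onto block $j$ of $Z_k'$, and send block $1$ to $*$. This satisfies Lemma \ref{L1} with $\epsilon=4^{-n}$. Hence $d^{INT}(P,Q_n)\to0$.

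Suppose that some event $D$ meets the definition of $d^{KM}(P\nu,Q_n\nu')$ with $\epsilon<1/24$. Each type in $D$ is a label of one type of $P$ and of one type of $Q_n$. Call these its two names. Beliefs about $\theta$ show that the two names belong to the same one of the following five classes: $a_1$; the other $a_k$; the $x_z$; the $b_k$; the $y_z$.

Under $Q_n$, the type $a_1$ has probability $1/4$. Each $a_k$ gives probability at least $1/4$ to $b_k$, and each $b_k$ gives probability $1/2$ to $a_{k+1}$. So $D$ contains a type $t$ whose name in $Q_n$ is $a_k$ with $k>n$. Its name in $P$ is $a_l$ for some $l\geq2$.

Call $(z,z')$ \emph{matched} if some type in $D$ has the names $y_z$ and $y_{z'}$. The two beliefs of such a type overlap on $D\cap\{\theta=4\}$ by at least $1/2-2\epsilon>0$. So $D$ contains a type with the names $x_z$ and $x_{z'}$. That type's two beliefs about player 2 are $\nu(y_z)$ and $\nu'(y_{z'})$, which must therefore be within $\epsilon$. Labelings have disjoint supports, so each $z$ and each $z'$ is matched at most once.

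The ratio $\mu_l(z)/\mu_k'(z')$ is always an odd power of two. Hence the two beliefs of $t$ overlap on $D\cap\{\theta=3\}$ by at most
\[\frac14\sum_{\text{matched}}\min\big(\mu_l(z),\mu_k'(z')\big)\leq\frac14\sum_{\text{matched}}\frac{\mu_l(z)+\mu_k'(z')}{3}\leq\frac16,\]
where the sums are over matched pairs in $Z_l\times Z_k'$. But the definition of $D$ requires an overlap of at least $1/4-2\epsilon>1/6$. This is a contradiction.

\begin{thebibliography}{99}

\bibitem[Bergemann et al.(2024)]{BMV2024} Bergemann, D., S. Morris, and R. Veiel (2024). A strategic topology on information structures. arXiv:2411.09149.

\bibitem[Brier(1950)]{B1950} Brier, G. W. (1950). Verification of forecasts expressed in terms of probability. \emph{Monthly Weather Review} 78, 1--3.

\bibitem[Engl(1995)]{E1995} Engl, G. (1995). Lower hemicontinuity of the Nash equilibrium correspondence. \emph{Games and Economic Behavior} 9, 151--160.

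\bibitem[Fan(1953)]{F1953} Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39, 42--47.

\bibitem[Gensbittel et al.(2022)]{GPR2022} Gensbittel, F., M. P\k{e}ski, and J. Renault (2022). Value-based distance between information structures. \emph{Theoretical Economics} 17, 1225--1267.

\bibitem[Glicksberg(1952)]{Gl1952} Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.

\bibitem[Gossner(2000)]{G2000} Gossner, O. (2000). Comparison of information structures. \emph{Games and Economic Behavior} 30, 44--63.

\bibitem[Kajii and Morris(1998)]{KM1998} Kajii, A. and S. Morris (1998). Payoff continuity in incomplete information games. \emph{Journal of Economic Theory} 82, 267--276.

\bibitem[Kambhampati(2025)]{K2025} Kambhampati, A. (2025). Payoff continuity in games of incomplete information across models of knowledge. arXiv preprint, December 2025.

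\bibitem[Kleinberg and Tardos(2002)]{KT2002} Kleinberg, J. and \'E. Tardos (2002). Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. \emph{Journal of the ACM} 49, 616--639.

\bibitem[Lehrer et al.(2013)]{LRS2013} Lehrer, E., D. Rosenberg, and E. Shmaya (2013). Garbling of signals and outcome equivalence. \emph{Games and Economic Behavior} 81, 179--191.

\bibitem[Lions(1984)]{L1984} Lions, P.-L. (1984). The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \emph{Annales de l'Institut Henri Poincar\'e C} 1, 109--145.

\bibitem[Monderer and Samet(1989)]{MS1989} Monderer, D. and D. Samet (1989). Approximating common knowledge with common beliefs. \emph{Games and Economic Behavior} 1, 170--190.

\bibitem[Monderer and Samet(1996)]{MS1996} Monderer, D. and D. Samet (1996). Proximity of information in games with incomplete information. \emph{Mathematics of Operations Research} 21, 707--725.

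\bibitem[Rothschild(2005)]{Ro2005} Rothschild, C. G. (2005). Payoff continuity in incomplete information games: A comment. \emph{Journal of Economic Theory} 120, 270--274.

\bibitem[Rubinstein(1989)]{R1989} Rubinstein, A. (1989). The electronic mail game: Strategic behavior under ``almost common knowledge.'' \emph{American Economic Review} 79, 385--391.

\end{thebibliography}

\end{document}
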